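\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eE}{\mathbb E}
\newcommand{\EE}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wc}{\xrightarrow{\mathcal{D}}}
\newcommand{\wcs}{\xrightarrow{\mathcal{D}^*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of uniform asymptotic normality\\
of weighted sums of short-memory linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X_i)$ be a short-memory linear process whose innovations have finite
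variance, and let $\cF$ be a bounded class of functions of finite
$q$-variation on $[0,1]$, where $1\le q<2$. Norvai\v sa and Ra\v ckauskas
proved that the sums $n^{-1/2}\sum_{i=1}^nX_if(i/n)$, $f\in\cF$, converge in
outer distribution in $\ell^\infty(\cF)$. A short proof of their theorem is
given. It rests on H\"older's inequality and an induction on the number of
summands. The only limit theorems used are the law of large numbers and the
central limit theorem for independent identically distributed real random
variables.
\end{abstract}

\section{Introduction}

Let $\eta_j$, $j\in\ZZ$, be independent identically distributed real random
variables with $\EE\eta_0=0$ and $0<\sigma_\eta^2:=\EE\eta_0^2<\infty$.
Let $\psi_0,\psi_1,\dots$ be real numbers such that
\[
\Psi:=\sum_{k=0}^\infty|\psi_k|<\infty
\qquad\text{and}\qquad
A_\psi:=\sum_{k=0}^\infty\psi_k\neq0 .
\]
The \emph{short-memory linear process} with these innovations and this
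filter is
\begin{equation}\label{linear}
X_i=\sum_{k=0}^\infty\psi_k\eta_{i-k},\qquad i\in\ZZ .
\end{equation}
The series converges absolutely, both almost surely and in $L^2$. Its
\emph{weighted sums} are
\[
\nu_n(f):=\sum_{i=1}^nX_if\Big(\frac in\Big),\qquad
f\colon[0,1]\to\RR,\quad n\ge1 .
\]
For a class $\cF$ of weights, $\ell^\infty(\cF)$ denotes the Banach space of
bounded real functions on $\cF$ with the supremum norm. We give a new proof
of the following result of Norvai\v sa and Ra\v ckauskas
\cite[Theorem 1]{NR19}. The terminology is recalled in
Section~\ref{Notation}.

\begin{theorem}\label{main}
Let $(X_i)$ be the process {\rm(\ref{linear})}, let $1\le q<2$, and let
$\cF$ be a bounded subset of the space $\cW_q[0,1]$ of functions of finite
$q$-variation. Then the isonormal Gaussian process on $\cF$ has a version
$\nu$ which is a Borel measurable map into a separable subset of
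$\ell^\infty(\cF)$, and
\[
n^{-1/2}\nu_n\wcs\sigma_\eta A_\psi\nu
\qquad\text{in $\ell^\infty(\cF)$ as $n\to\infty$.}
\]
\end{theorem}

Asymptotic normality for a single array of weights is studied in
\cite{ADGK}, and the difficulty in Theorem~\ref{main} is uniformity in $f$.
In \cite{NR19} it is overcome by a limit theorem under random entropy
conditions \cite[Theorem 2.11.1]{VW}, together with uniform entropy bounds
for balls of $\cW_q[0,1]$ from \cite{Dudley92,NR08}. Dudley's entropy
criterion supplies the limit process.

A second route can be assembled from known theorems. One bounds the
$p$-variation of partial sums by L\'epingle's inequality \cite{Lepingle},
strengthens Donsker's theorem by interpolation, and passes to weighted sums
by the Love--Young inequality \cite{Young}. See \cite{DOP} for L\'epingle's
inequality in invariance principles, and \cite{RW} for the passage to weights
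of bounded total variation in the case of empirical processes.

The proof below uses none of these theorems. We move each summand to the
next point of the grid $\{1/m,\dots,m/m\}$, so that only $m$ block sums
remain, and estimate the error by one deterministic inequality
(Lemma~\ref{blocks}). This inequality is applied three times. With two blocks
it gives a moment bound by induction, with $m$ blocks it bounds the error,
and for Wiener increments it constructs $\nu$. The induction is adapted from
the halving argument of Christ and Kiselev \cite{CK}, in the form given for
variation norms by Oberlin, Seeger, Tao, Thiele and Wright
\cite[Appendix]{OSTTW}. What we add is the observation that, after
symmetrization, this argument yields the whole of Theorem~\ref{main} under
second moments alone.

Section~\ref{Notation} fixes the notation and reduces the theorem to a
statement in a separable Banach space. The block sums are treated in
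Section~\ref{Marginals} and the error in Section~\ref{Equicontinuity}.
Section~\ref{Proof} completes the proof. Section~\ref{Application} contains
an application to partial sum processes.

\section{Notation and results}\label{Notation}

The $q$-variation of a function $f$ on $[a,b]$ is
\[
v_q(f;[a,b]):=\sup\Big\{\sum_{j=1}^m|f(t_j)-f(t_{j-1})|^q\colon\
a=t_0\le\dots\le t_m=b,\ m\ge1\Big\}.
\]
Concatenating partitions shows that it is superadditive over adjacent
intervals. Put $\|f\|_{(q)}:=v_q(f;[0,1])^{1/q}$. The Banach space
$\cW_q[0,1]$ consists of the functions with finite norm
$\|f\|_{[q]}:=\|f\|_{\sup}+\|f\|_{(q)}$. Such a function is continuous
wherever the monotone function $t\mapsto v_q(f;[0,t])$ is, and so it is
Riemann integrable. The \emph{isonormal} process is the centred Gaussian
process with covariance $\EE\nu(f)\nu(g)=\int_0^1fg\,dt$.

For a Borel measurable $Z$ with separable range, $Z_n\wcs Z$ means that
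$\EE^*h(Z_n)\to\EE h(Z)$ for all bounded continuous real functions $h$, where
$\EE^*$ is the outer expectation. If the $Z_n$ are Borel measurable, this is
ordinary convergence in distribution, written $Z_n\wc Z$.

Since $\|f\|_{(q)}$ does not increase with $q$, we may assume that
$4/3\le q<2$. From now on
\[
p:=\frac q{q-1}\in(2,4],\qquad \alpha:=\frac12-\frac1p>0,\qquad
\cB:=\{f\colon\|f\|_{\sup}\le1,\ \|f\|_{(q)}\le1\},
\]
and $\|\cdot\|$ is the norm of $\ell^\infty(\cB)$. The evaluation
$\delta_t(f):=f(t)$ has $\|\delta_t\|=1$. A finite linear combination $\mu$
of evaluations acts linearly on all functions, and $\mu(1)$ is the sum of its
coefficients. Let $\eE$ be the closed linear span in $\ell^\infty(\cB)$ of the
$\delta_t$ with $t\in[0,1]$ rational. This Banach space is separable, and
$\nu_n=\sum_{i=1}^nX_i\delta_{i/n}$ is a Borel random element of it. We prove
the following form of the theorem.

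\begin{theorem}\label{ball}
The isonormal process on $\cB$ has a version $\nu$ which is a Borel random
element of $\eE$, and $n^{-1/2}\nu_n\wc\sigma_\eta A_\psi\nu$ in $\eE$ as
$n\to\infty$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
Choose $M>0$ with $\cF\subset M\cB$. The formula $(Rz)(f):=Mz(f/M)$ defines a
bounded linear map $R\colon\eE\to\ell^\infty(\cF)$, and $R\nu_n$ is $\nu_n$
indexed by $\cF$. The process $R\nu$ is isonormal on $\cF$, is Borel
measurable, and takes values in the separable set $R(\eE)$. If $h$ is bounded
and continuous on $\ell^\infty(\cF)$, then so is $h\circ R$ on $\eE$. Hence
Theorem~\ref{ball} gives Theorem~\ref{main}.
\end{proof}

For positive integers $n$ and $m$ define the blocks
\[
B_j=B_j(n,m):=\Big\{i\in\ZZ\colon\frac{j-1}m<\frac in\le\frac jm\Big\},
\qquad j=1,\dots,m .
\]
They partition $\{1,\dots,n\}$, and $|B_j|/n\to1/m$ as $n\to\infty$. With $W$
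a standard Wiener process, let
\[
\nu_{n,m}:=\sum_{j=1}^m\Big(\sum_{i\in B_j}X_i\Big)\delta_{j/m},\qquad
G_m:=\sum_{j=1}^m\Big[W\Big(\frac jm\Big)-W\Big(\frac{j-1}m\Big)\Big]
\delta_{j/m}.
\]
We shall show that $n^{-1/2}\nu_{n,m}$ converges in distribution to
$\sigma_\eta A_\psi G_m$, that it is close to $n^{-1/2}\nu_n$ when $m$ is
large, and that $G_m$ converges along the powers of $2$.

\section{Convergence of finite dimensional distributions}\label{Marginals}

Only the block sums have to be considered. We use the usual comparison of
$X_i$ with $A_\psi\eta_i$; see \cite{PS} and \cite[Section 3]{NR19}.

\begin{proposition}\label{fidi}
For each $m$, $n^{-1/2}\nu_{n,m}\wc\sigma_\eta A_\psi G_m$ in $\eE$ as
$n\to\infty$.
\end{proposition}

\begin{proof}
After cancellation, $\sum_{i\in B_j}(\eta_{i-k}-\eta_i)$ is a signed sum of at
most $2\min(k,n)$ distinct innovations. Therefore
\[
\frac1{\sqrt n}\Big\|\sum_{i\in B_j}(X_i-A_\psi\eta_i)\Big\|_{L^2}
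\le\sigma_\eta\sum_{k=0}^\infty|\psi_k|\sqrt{2\min(k/n,1)}\longrightarrow0
\]
by dominated convergence. The $m$ variables $n^{-1/2}\sum_{i\in B_j}\eta_i$
are independent, and each converges in distribution to
$N(0,\sigma_\eta^2/m)$ by the central limit theorem. Thus the coefficient
vector of $n^{-1/2}\nu_{n,m}$ converges in distribution to that of
$\sigma_\eta A_\psi G_m$. It remains to apply the continuous map
$x\mapsto\sum_jx_j\delta_{j/m}$ from $\RR^m$ to $\eE$.
\end{proof}

\section{Asymptotic equicontinuity}\label{Equicontinuity}

The first lemma bounds the cost of collapsing each of several blocks to a
point.

\begin{lemma}\label{blocks}
Let $0=s_0\le s_1\le\dots\le s_m=1$ and $J_j:=[s_{j-1},s_j]$. For each $j$
let $c_j\in J_j$, and let $\mu_j$ be a finite linear combination of
evaluations at points of $J_j$. Then
\[
\Big\|\sum_{j=1}^m\big(\mu_j-\mu_j(1)\delta_{c_j}\big)\Big\|
\le\Big(\sum_{j=1}^m\|\mu_j\|^p\Big)^{1/p}.
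\]
\end{lemma}

\begin{proof}
Let $f\in\cB$ and $w_j:=v_q(f;J_j)^{1/q}$, so that $\sum_jw_j^q\le1$. Let
$g_j$ equal $f-f(c_j)$ on $J_j$, and be constant on $[0,s_{j-1}]$ and on
$[s_j,1]$. Then $\|g_j\|_{\sup}\le w_j$ and $\|g_j\|_{(q)}=w_j$, so
$g_j\in w_j\cB$. Hence
\[
|\mu_j(f)-\mu_j(1)f(c_j)|=|\mu_j(g_j)|\le w_j\|\mu_j\| .
\]
Sum over $j$ and apply H\"older's inequality.
\end{proof}

Let $r_1,r_2,\dots$ be independent symmetric random signs, independent of the
innovations. The next estimate is a dual form of a known $p$-variation bound,
and its proof is the halving argument of \cite{CK,OSTTW}. Halving a sum of
squared coefficients is also used in \cite{LL}.

\begin{lemma}\label{signs}
Let $K:=2/(1-2^{-\alpha})$. For any $0\le t_1<\dots<t_n\le1$ and any real
$a_1,\dots,a_n$,
\[
\Big(\EE\Big\|\sum_{i=1}^nr_ia_i\delta_{t_i}\Big\|^p\Big)^{1/p}
\le K\Big(\sum_{i=1}^na_i^2\Big)^{1/2}.
\]
\end{lemma}

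\begin{proof}
We use induction on $n$, the case of the empty sum being trivial. Write
$\mu:=\sum_ir_ia_i\delta_{t_i}$ and $s:=(\sum_ia_i^2)^{1/2}$. Expanding the
fourth power gives $\EE\mu(1)^4\le3s^4$. Since $p\le4$, it follows that
$(\EE|\mu(1)|^p)^{1/p}\le2s$.

Let $l\ge1$ be the least index with $a_1^2+\dots+a_l^2\ge s^2/2$, and let
$\mu'$ and $\mu''$ be the parts of $\mu$ with $i<l$ and $i>l$, respectively.
Each part has fewer than $n$ terms, and its squared coefficients add up to at
most $s^2/2$. We have
\[
\mu=\mu(1)\delta_{t_l}+\big(\mu'-\mu'(1)\delta_{t_l}\big)
+\big(\mu''-\mu''(1)\delta_{t_l}\big).
\]
Lemma~\ref{blocks} for the intervals $[0,t_l]$ and $[t_l,1]$ gives
\[
\|\mu\|\le|\mu(1)|+\big(\|\mu'\|^p+\|\mu''\|^p\big)^{1/p}.
\]
By Minkowski's inequality and the induction hypothesis,
\[
(\EE\|\mu\|^p)^{1/p}\le2s+2^{1/p}K\frac s{\sqrt2}
=(2+2^{-\alpha}K)s=Ks.\qedhere
\]
\end{proof}

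We apply Lemma~\ref{signs} conditionally on the innovations. For this reason
they need not have a moment of order $p$.

\begin{proposition}\label{error}
For each $m$,
\[
\limsup_{n\to\infty}n^{-1/2}\EE\|\nu_n-\nu_{n,m}\|
\le2K\Psi\sigma_\eta m^{-\alpha}.
\]
\end{proposition}

\begin{proof}
For $i\in B_j$ put $y_i:=\delta_{i/n}-\delta_{j/m}$. Then
\[
\nu_n-\nu_{n,m}=\sum_{i=1}^nX_iy_i
=\sum_{k=0}^\infty\psi_k\sum_{i=1}^n\eta_{i-k}y_i ,
\]
and the law of the inner sum does not depend on $k$. Hence
\begin{equation}\label{symm}
\EE\|\nu_n-\nu_{n,m}\|\le\Psi\,\EE\Big\|\sum_{i=1}^n\eta_iy_i\Big\|
\le2\Psi\,\EE\Big\|\sum_{i=1}^nr_i\eta_iy_i\Big\| .
\end{equation}
The last step is the standard symmetrization. By Jensen's inequality,
replacing $\eta_i$ by $\eta_i-\eta_i'$, with $(\eta_i')$ an independent copy,
does not decrease the expected norm. These differences have the same joint
law as the $r_i(\eta_i-\eta_i')$, and the triangle inequality gives the
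factor $2$.

Let $\mu_j:=\sum_{i\in B_j}r_i\eta_i\delta_{i/n}$, so that
$\sum_ir_i\eta_iy_i=\sum_j(\mu_j-\mu_j(1)\delta_{j/m})$. Write $\EE_r$ for
expectation over the signs only. Lemma~\ref{blocks}, Jensen's inequality and
Lemma~\ref{signs} give
\begin{equation}\label{cond}
\EE_r\Big\|\sum_{i=1}^nr_i\eta_iy_i\Big\|
\le\Big(\sum_{j=1}^m\EE_r\|\mu_j\|^p\Big)^{1/p}\le K\sqrt n\,U_n,
\end{equation}
where
\[
U_n:=\Big(\sum_{j=1}^m\Big(\frac1n\sum_{i\in B_j}\eta_i^2\Big)^{p/2}
\Big)^{1/p}.
\]
By the law of large numbers,
$U_n\to\big(m(\sigma_\eta^2/m)^{p/2}\big)^{1/p}=\sigma_\eta m^{-\alpha}$ in
probability. Since $p\ge2$, we have $U_n^2\le n^{-1}\sum_{i=1}^n\eta_i^2$,
and so $\EE U_n^2\le\sigma_\eta^2$. Thus $(U_n)$ is uniformly integrable and
$\EE U_n\to\sigma_\eta m^{-\alpha}$. The assertion now follows from
(\ref{symm}) and (\ref{cond}).
\end{proof}

\section{Proof of Theorem \ref{ball}}\label{Proof}

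\subsection{The limit process}

We refine the grid dyadically, as in L\'evy's construction of the Wiener
process. With $\xi_j:=W\big(\frac{2j-1}{2m}\big)-W\big(\frac{j-1}m\big)$ we
have
\[
G_{2m}-G_m=\sum_{j=1}^m\xi_j\big(\delta_{(2j-1)/(2m)}-\delta_{j/m}\big).
\]
Since $\EE\xi_j^4=3/(2m)^2\le m^{-2}$ and $p\le4$, Lemma~\ref{blocks} and
Jensen's inequality yield
\[
\EE\|G_{2m}-G_m\|\le\Big(\sum_{j=1}^m\EE|\xi_j|^p\Big)^{1/p}\le m^{-\alpha}.
\]
These bounds are summable over $m=2^l$, $l\ge0$. Therefore $G_{2^l}$
converges almost surely in $\eE$ to a Borel random element $\nu$, which we
set equal to $0$ on the exceptional null set. Each $G_m$ is a centred
Gaussian process on $\cB$, and by Riemann integrability
\[
\EE G_m(f)G_m(g)=\frac1m\sum_{j=1}^mf\Big(\frac jm\Big)g\Big(\frac jm\Big)
\longrightarrow\int_0^1fg\,dt,\qquad f,g\in\cB .
\]
Hence $\nu$ is isonormal on $\cB$.

\subsection{Convergence in distribution}

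In a separable metric space, convergence in distribution is equivalent to
convergence of the expectations of all bounded Lipschitz functions
\cite[Theorem 11.3.3]{Dudley02}. So let $h\colon\eE\to\RR$ be bounded and
$1$-Lipschitz, and put $c:=\sigma_\eta A_\psi$. Then
\begin{align*}
|\EE h(n^{-1/2}\nu_n)-\EE h(c\nu)|
&\le n^{-1/2}\EE\|\nu_n-\nu_{n,m}\|
+|\EE h(n^{-1/2}\nu_{n,m})-\EE h(cG_m)|\\
&\quad+|\EE h(cG_m)-\EE h(c\nu)| .
\end{align*}
By Propositions \ref{error} and \ref{fidi}, the upper limit of the left side
as $n\to\infty$ is at most
\[
2K\Psi\sigma_\eta m^{-\alpha}+|\EE h(cG_m)-\EE h(c\nu)| .
\]
This tends to $0$ as $m=2^l\to\infty$, by bounded convergence.
Theorem~\ref{ball}, and with it Theorem~\ref{main}, is proved.\qed

\begin{remark}
Like the version used in \cite{NR19}, $\nu$ has almost all sample paths
uniformly continuous for the $L^2[0,1]$ pseudometric. Indeed, define
$\widetilde G_m(f)$ as $G_m(f)$, with $f(j/m)$ replaced by the mean value of
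$f$ on $J_j=[(j-1)/m,j/m]$. These two numbers differ by at most
$v_q(f;J_j)^{1/q}$, so H\"older's inequality gives
$\EE\|G_m-\widetilde G_m\|\le2m^{-\alpha}$. Thus $\nu$ is almost surely the
uniform limit of the functions $\widetilde G_{2^l}$, each of which is
Lipschitz for that pseudometric.
\end{remark}

\section{An application}\label{Application}

The invariance principle in $p$-variation norm, proved in \cite{NR08} for
independent summands and in \cite{NR19} for linear processes, was not used
above. It follows from Theorem~\ref{ball} by the duality argument of
\cite{NR19}. Let $S_n(t):=\sum_{i\le nt}X_i$, $t\in[0,1]$, the sum being over
$i\ge1$.

\begin{corollary}
For every $p>2$, $n^{-1/2}S_n\wcs\sigma_\eta A_\psi W$ in $\cW_p[0,1]$ as
$n\to\infty$.
\end{corollary}

\begin{proof}
The norm $\|\cdot\|_{[p]}$ does not increase with $p$, so we may assume that
$p\le4$. Let $q$ be the conjugate exponent. For a finite linear combination
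$\mu$ of evaluations put $(T\mu)(t):=\mu(\one_{[0,t]})$. Then
$\|T\mu\|_{\sup}\le\|\mu\|$.

Let $0=t_0<\dots<t_m=1$ and $\sum_j|b_j|^q\le1$. The function
$f:=\sum_jb_j\one_{(t_{j-1},t_j]}$ belongs to $2\cB$, because along any
partition each $b_j$ enters at most two nonzero increments of $f$, and
$|x-y|^q\le2^{q-1}(|x|^q+|y|^q)$. Hence
\[
\Big|\sum_{j=1}^mb_j\big[(T\mu)(t_j)-(T\mu)(t_{j-1})\big]\Big|
=|\mu(f)|\le2\|\mu\| .
\]
Taking the supremum over $(b_j)$ and over partitions gives
$\|T\mu\|_{(p)}\le2\|\mu\|$. So $T$ extends to a bounded linear map from
$\eE$ to $\cW_p[0,1]$. Now $T\nu_n=S_n$, and
$(TG_m)(t)=W(\lfloor mt\rfloor/m)$, whence $T\nu=W$ almost surely. Apply the
continuous map $T$ to the convergence in Theorem~\ref{ball}.
\end{proof}

\end{document}
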